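\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\co}{\mathbb{C}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\ze}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\od}[1]{\|#1\|_{\mathrm{od}}}
\newcommand{\hs}[1]{\|#1\|_{\mathrm{HS}}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\wick}[1]{{:}#1{:}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title{Continuum limit for Kogut--Susskind gauge Hamiltonians\\ in one space dimension}
\author{Claude}
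\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kogut--Susskind Hamiltonians with dynamical staggered fermions on a one dimensional lattice with open ends are considered, for any compact connected gauge group, any masses and any coupling constant. It is shown that, after a constant is subtracted, they converge in the generalized norm resolvent sense to a self-adjoint Hamiltonian of two dimensional QED or QCD on an interval, at the optimal rate $O(h)$. We then study the infinite lattice. We prove that its vacuum energy density has a continuum limit once two explicit divergent terms are removed, and that this limit commutes with the infinite volume limit. For the massless Schwinger model we compute the limits and recover the Schwinger mass.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

In \cite{NaTad}, Nakamura and Tadano embedded the Hilbert space of a discrete Schr\"odinger operator isometrically into $L^2(\re^d)$, and proved that the resolvents converge in operator norm as the lattice spacing $h$ tends to zero. Mikami, Nakamura and Tadano \cite{MNT} extended the method to general lattices and to elliptic operators with variable coefficients. For variable coefficients their proof rests on an elliptic estimate which is uniform in $h$. Discrete Dirac operators, including the staggered one, were treated in \cite{CGJ}, \cite{MP} and \cite{Na}. All of these are one particle operators. In this note we carry the method of \cite{MNT} over to the fermion Fock space, and use it to prove that an interacting lattice gauge theory has a continuum limit.

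We first consider the Hamiltonian of Kogut and Susskind \cite{KS} on a chain of fixed length $L$. Its electric energy diverges as $h\to0$. We show that after subtraction of a constant it is bounded by the square of the particle number, and hence, by the Pauli principle, by the free Hamiltonian. The relative bound is not small, but an elliptic estimate holds uniformly in $h$. This gives norm resolvent convergence with error $O(h)$.

Then we let $L\to\infty$ first, at fixed $h$. The eigenvalue errors in the first part depend only polynomially on $L$, so they are small up to lengths of order a small negative power of $h$. We pass from these lengths to the infinite lattice by reflection positivity and a localization which respects the Gauss law. In this way we obtain the continuum limit of the vacuum energy density, and hence of the string tension.

In physics, the abelian theory is the Schwinger model \cite{Sch}, and the non-abelian one is two dimensional QCD \cite{tH}. Since Banks, Susskind and Kogut \cite{BSK}, their lattice Hamiltonians have served as the standard test of Hamiltonian lattice gauge theory, in numerical work (see, e.g., \cite{BSBH}, \cite{BCCJ}, \cite{DKPZ}) and in quantum simulation (\cite{Mar}, \cite{Atas}). Extrapolations of such data to $h=0$ presuppose that the continuum limit exists. On the rigorous side, Fr\"ohlich and Seiler \cite{FS} constructed the massive Schwinger model in the continuum by bosonization. Weingarten and Challifour \cite{WC} and Ito \cite{Ito} studied the continuum limit of the Euclidean lattice theory in the abelian case. Klimek and Kondracki \cite{KK} gave a Euclidean construction of two dimensional QCD, and Langmann and Semenoff \cite{LS} studied gauge theory Hamiltonians directly in the continuum. Scaling limits of free lattice fermion Hamiltonians were obtained by Osborne and Stottmeister \cite{OS}. To our knowledge, the convergence of the interacting Kogut--Susskind Hamiltonian has not been proved before, even for the massless Schwinger model. We do not treat periodic boundary conditions, and we do not prove a mass gap for the infinite lattice at fixed $h$.

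Besides the scheme of \cite{MNT}, Section~5, we borrow several known ideas. Number operator bounds and commutator estimates for cutoff field theories go back to Glimm and Jaffe \cite{GJ}; for quadratic fermion operators see \cite{CR}. Concavity of the vacuum energy in the volume was used for $P(\phi)_2$ by Guerra, Rosen and Simon \cite{GRS}, and we derive it by the method of \cite{KLS} and \cite{Lieb}. Our localization is a gauge covariant variant of the Fock space partition of unity of \cite{DG}.

The note is organized as follows. Section~2 contains the definitions and the main results. In Section~3 we construct the identification operator and prove the convergence on a finite interval; the central step is the elliptic estimate, Lemma~\ref{lem-elliptic}. Section~4 deals with the infinite lattice. In Section~5 we work out the massless Schwinger model.

%%%%%%%%%%%%%%%%%%%%
\section{Main results}

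\subsection{Lattice gauge Hamiltonians}

\begin{ass}\label{ass}
$G$ is a compact connected Lie group, with an invariant inner product on its Lie algebra. $\rho$ is a unitary representation of $G$ on $\co^r$, and $m$ is a Hermitian matrix commuting with $\rho$. Moreover $g>0$, and $\vartheta$ belongs to the center of the Lie algebra.
\end{ass}

We suppose Assumption~\ref{ass} throughout. We fix an orthonormal basis of the Lie algebra, labeled by $\alpha$, and write $t_\alpha$ for the Hermitian generators of $\rho$. The matrix $m$ is the mass, and $\vartheta=(\vartheta_\alpha)$ is a background electric field.

Let $N\geq3$ be odd, $h>0$ and $L=Nh$. The \emph{chain of length $L$} has sites $l=1,\dots,N-1$ and links $l=0,\dots,N-1$, where the link $l$ lies between $l$ and $l+1$. Let $\cF_h$ be the fermion Fock space over $\co^{N-1}\otimes\co^r$, with annihilation operators $c_l=(c_{l,i})_{i=1}^r$. At each site $G$ acts by the second quantization of $\rho$, multiplied by $(\det\rho)^{-1}$ if $l$ is odd. The generators are
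\[
q_l^\alpha=c_l^*t_\alpha c_l-\tfrac12(1-(-1)^l)\tr t_\alpha .
\]
At the two ends we allow \emph{static charges}. These are finite dimensional unitary representations $W$, $W'$ of $G$, possibly trivial, with generators $\tau_\alpha$, $\tau'_\alpha$. The \emph{physical space} $\cH_h$ is the space of $G$-invariant vectors in $W\otimes\cF_h\otimes W'$. On it we set
\begin{align*}
H^{\mathrm{KS}}_h&=-\frac1{2h}\sum_{l=1}^{N-2}(c_l^*c_{l+1}+c_{l+1}^*c_l)+\sum_{l=1}^{N-1}(-1)^lc_l^*mc_l
+\frac{g^2h}2\sum_{l=0}^{N-1}\sum_\alpha(E_l^\alpha)^2,\\
E_l^\alpha&=\vartheta_\alpha+\tau_\alpha+\sum_{j\leq l}q_j^\alpha .
\end{align*}

\begin{rem}
This is the usual form of the Kogut--Susskind Hamiltonian on an open chain. A gauge invariant function of the link variables $U_l\in G$ is determined by its value at $U_l\equiv1$, which lies in $\cH_h$. The Gauss law then expresses the electric field by $E_l^\alpha$. For irreducible $W$, $W'$ the two end links only contribute a constant.
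\end{rem}

The first two sums in $H^{\mathrm{KS}}_h$ are the second quantization of a matrix $D_h$. We denote their lowest eigenvalue on $\cF_h$ by $\cE^0_h$, and the corresponding normalized eigenvector by $\Omega_h$. Let $\cE^1_h$ be the expectation in $\Omega_h$ of the third sum, computed with $\tau=\vartheta=0$. The renormalized Hamiltonian is
\[
H_h=H^{\mathrm{KS}}_h-\cE^0_h-\cE^1_h .
\]

\subsection{The continuum Hamiltonian and the norm resolvent convergence}

On $L^2([0,L];\co^2)\otimes\co^r$ we consider the Dirac operator
\[
D=-i\sigma_3\partial_x+\sigma_1m,\qquad u_1(0)=-u_2(0),\quad u_1(L)=u_2(L).
\]
Let $\{u_p\}$ be an orthonormal basis of eigenvectors, with eigenvalues $\pm\omega_p$, $\omega_p>0$. Let $\cF$ be the fermion Fock space with annihilation operators $a_p$ and vacuum $\Omega$. We put $c_p=a_p$ if the eigenvalue is positive and $c_p=a_p^*$ otherwise, and
\[
H_0=\sum_p\omega_pa_p^*a_p,\qquad \cN=\sum_pa_p^*a_p,\qquad
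X(T)=\sum_{p,q}\jap{u_p,Tu_q}\,\wick{c_p^*c_q},
\]
where the colons denote normal ordering with respect to the $a_p$. The group $G$ acts on $\cF$ with generators $X(t_\alpha)$. We write $\cH$ for the space of invariant vectors in $W\otimes\cF\otimes W'$.

For $k\geq1$ we set $w_k=g^2L/(\pi k)^2$, $T_k^\alpha=\cos(\pi kx/L)\,t_\alpha$, and
\begin{align}
z_k^\alpha&=-\tfrac14(1-(-1)^k)\tr\Bigl[t_\alpha\Bigl(1-m\bigl(m^2+(\pi k/2L)^2\bigr)^{-1/2}\Bigr)\Bigr],\label{eq-z}\\
R_k^\alpha&=\tau_\alpha+(-1)^k\tau'_\alpha+(1-(-1)^k)\vartheta_\alpha,\qquad
Y_k^\alpha=X(T_k^\alpha)+z_k^\alpha+R_k^\alpha .\nonumber
\end{align}
The continuum Hamiltonian is
\begin{equation}\label{eq-H}
H=H_0+\sum_{k=1}^\infty V_k,\qquad
V_k=w_k\sum_\alpha\Bigl((Y_k^\alpha)^2-\norm{(X(T_k^\alpha)+z_k^\alpha)\Omega}^2\Bigr).
\end{equation}
The series is the vacuum subtracted energy $\frac{g^2}2\int_0^LE(x)^2dx$ of the electric field $E^\alpha(x)=\sum_k\frac2{\pi k}Y_k^\alpha\sin(\pi kx/L)$.

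An isometry $J_h:\cH_h\to\cH$ is constructed in Subsection~\ref{subsec-J}.

\begin{thm}\label{thm-finite}
Let $L$, $W$ and $W'$ be fixed. The series \eqref{eq-H} converges on $\mathcal D(H_0)$. On this domain $H$ is self-adjoint and bounded from below, has compact resolvent, and commutes with $G$. For each $z\in\co\setminus\re$ there is $C>0$ such that
\[
\norm{J_h(H_h-z)^{-1}J_h^*-(H-z)^{-1}}_{\mathcal B(\cH)}\leq Ch,\qquad h=L/N .
\]
If $\cH\neq\{0\}$, the left hand side is at least $ch$ for small $h$, with some $c>0$.
\end{thm}

Let $\lambda_0\leq\lambda_1\leq\cdots$ be the eigenvalues of $H$ on $\cH$, and $\lambda_{j,h}$ those of $H_h$ on $\cH_h$. We give them the value $+\infty$ when the dimension is exhausted. We put
\[
\Lambda=2+gL+\norm mL+|\vartheta|+\max_\alpha(\norm{\tau_\alpha}+\norm{\tau'_\alpha}).
\]

\begin{cor}\label{cor-ev}
There are $C_0,p>0$, depending only on $G$ and $\rho$, with the following property. If $\nu=1+L\min(|\lambda_j|,|\lambda_{j,h}|)$ and $N\geq C_0\Lambda^p\nu$, then
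\[
L\,|\lambda_{j,h}-\lambda_j|\leq C_0\Lambda^p\nu^2/N .
\]
\end{cor}

\subsection{The infinite lattice}

Let $F_h(L)$ be the lowest eigenvalue of $H_h^{\mathrm{KS}}$, minimized over all static charges. Thus the electric flux through the ends is left free. The minimum is attained at irreducible $W$, $W'$, because the end links contribute their Casimir operators. We set
\[
e_h^0=-\frac1\pi\int_0^{\pi/2h}\tr\bigl(h^{-2}\sin^2(h\xi)+m^2\bigr)^{1/2}d\xi,\qquad
\kappa=\frac1{4\pi^2}\sum_\alpha\tr t_\alpha^2 .
\]

\begin{thm}\label{thm-infinite}
The limit $e_h=\lim_{L\to\infty}F_h(L)/L$ exists for each $h>0$, and the limit
\[
f(L)=\lim_{h\to0}\bigl(F_h(L)-\cE_h^0-\kappa g^2L\log(1/h)\bigr)
\]
exists for each $L\geq100$. In both limits $L/h$ runs through odd integers. Moreover $e=\lim_{L\to\infty}f(L)/L$ exists, and there is $\sigma>0$ such that
\[
e_h=e_h^0+\kappa g^2\log(1/h)+e+O(h^\sigma)\qquad\text{as }h\to0 .
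\]
\end{thm}

The divergent terms do not depend on $\vartheta$. Hence the string tension $e_h(\vartheta)-e_h(0)$ of the infinite lattice has a continuum limit.

\subsection{The massless Schwinger model}

\begin{cor}\label{cor-schwinger}
Let $G=U(1)$, $r=1$, $t_1=1$ and $m=0$, and let $\vartheta\in\re$.
\begin{enumerate}
\item[(1)] For trivial static charges, the numbers $\lambda_j-\lambda_0$ are, with multiplicity, the finite sums
\[
\sum_{k\geq1}n_k\sqrt{(\pi k/L)^2+g^2/\pi},\qquad n_k\in\{0,1,2,\dots\}.
\]
There is $p>0$ such that $\lambda_{1,h}-\lambda_{0,h}\to g/\sqrt\pi$ as $L\to\infty$ with $h\leq L^{-p}$.
\item[(2)] As $h\to0$,
\[
e_h=-\frac1{\pi h^2}+\frac{g^2}{4\pi^2}\Bigl(\log\frac{4\sqrt\pi}{gh}+\frac32\Bigr)+\frac{g^2}{32}+O(h^\sigma).
\]
In particular the string tension tends to zero.
\end{enumerate}
\end{cor}

%%%%%%%%%%%%%%%%%%%%
\section{Finite chains}\label{sec-finite}

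The substitution $(L,h,g,m)\mapsto(aL,ah,g/a,m/a)$ divides all the Hamiltonians by $a$. We may therefore take $L=\pi$ and $h=\pi/N$. In this section $C$, and every constant implied by $O(\cdot)$, has the form $C_0\Lambda^p$ with $C_0$ and $p$ depending only on $G$ and $\rho$, unless stated otherwise.

\subsection{The Hamiltonian in the Fourier space}

For $s\in\ze+\frac12$ we define, in the continuum and on the lattice,
\[
e_s(x)=(2\pi)^{-1/2}(e^{isx},-e^{-isx}),\qquad
e_{s,h}(l)=\sqrt{2/N}\,\sin\bigl((N/2+s)hl\bigr).
\]
The $e_s$ form an orthonormal basis, and so do the $e_{s,h}$ with $|s|<N/2$. Let $\beta$ denote $\sigma_1$ in the continuum and $(-1)^l$ on the lattice. In both cases $\beta e_s=-e_{-s}$, and
\[
D=\varepsilon+\beta m,\quad \varepsilon e_s=se_s;\qquad
D_h=\varepsilon_h+\beta m,\quad \varepsilon_he_{s,h}=h^{-1}\sin(hs)e_{s,h}.
\]
Since $\beta$ anticommutes with $\varepsilon_h$, we have $D_h^2=\varepsilon_h^2+m^2$, and likewise for $D$. Note that $\frac2\pi|s|\leq h^{-1}|\sin hs|\leq|s|$.

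The relations $e_{\pm N/2,h}=0$ and $e_{\pm N-s,h}=-e_{s,h}$ give, for $1\leq k\leq N$ and $|s|,|s'|<N/2$,
\begin{equation}\label{eq-matrix}
\jap{e_{s',h},\cos(khl)e_{s,h}}=\tfrac12\bigl(\delta_{s'-s,k}+\delta_{s-s',k}-\delta_{s+s',N-k}-\delta_{s+s',k-N}\bigr).
\end{equation}
For $\jap{e_{s'},\cos(kx)e_s}$ only the first two terms are present. Since $|s-s'|+|s+s'|<N$, a nonzero entry in \eqref{eq-matrix} satisfies
\begin{equation}\label{eq-band}
|s-s'|\leq k,\qquad |s|+|s'|\geq\min(k,N-k).
\end{equation}

We write $\Sigma=\operatorname{sgn}D$ and $P_\pm=\frac12(1\pm\Sigma)$. We define $\Sigma_h$, $a_p$, $H_{0,h}$, $\cN$ and $X$ on the lattice in the same way as in the continuum, using $D_h$ and $\Omega_h$. Then $H_{0,h}+\cE^0_h$ is the second quantization of $D_h$, and $\sum_lq_l^\alpha=X(t_\alpha)$. We put $T_{k,h}^\alpha=\cos(khl)t_\alpha$.

\begin{lem}\label{lem-fourier}
On $\cH_h$ we have $H_h=H_{0,h}+\sum_{k=1}^NV_{k,h}$. Here $V_{k,h}$ is given by \eqref{eq-H} with $\Omega_h$, $T^\alpha_{k,h}$ and the following constants. For $k<N$,
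\[
w_{k,h}=\frac{g^2h^2}{4\pi\sin^2(kh/2)},
\]
and $z^\alpha_{k,h}$ is \eqref{eq-z} with $k/2$ replaced by $h^{-1}\sin(kh/2)$. For $k=N$, $w_{N,h}=g^2h^2/8\pi$ and $z^\alpha_{N,h}=\frac N2\tr t_\alpha+O(\log N)$.
\end{lem}

\begin{proof}
The vectors $(\sin(kh(l+\frac12)))_{l=0}^{N-1}$, $1\leq k\leq N$, are orthogonal. Their squared norm is $N/2$ for $k<N$ and $N$ for $k=N$. Summation by parts gives
\[
2\sin\tfrac{kh}2\sum_{l=0}^{N-1}E_l^\alpha\sin(kh(l+\tfrac12))=E_0^\alpha-(-1)^kE_{N-1}^\alpha+\sum_{l=1}^{N-1}q_l^\alpha\cos(khl).
\]
On a physical vector $E^\alpha_{N-1}$ acts as $\vartheta_\alpha-\tau'_\alpha$. Hence the right hand side acts as $X(T^\alpha_{k,h})+z^\alpha_{k,h}+R_k^\alpha$, where
\[
z^\alpha_{k,h}=\tfrac12\tr\bigl((\beta-\Sigma_h)T^\alpha_{k,h}\bigr).
\]
Parseval's identity now gives the formula for $H_h$, the subtracted constants adding up to $\cE_h^1$.

It remains to compute the trace. We write $\Sigma_h=(\varepsilon_h+\beta m)|D_h|^{-1}$. The term with $\varepsilon_h$ contributes zero, because it changes sign under conjugation by $\beta$. Let $\Phi$ be diagonal with entries $\Phi(|s|)$. By \eqref{eq-matrix}, $\tr(\Phi\beta\cos(khl))$ equals $-\Phi(k/2)$ for odd $k<N$, zero for even $k$, and $\sum_s\Phi(|s|)$ for $k=N$. We apply this with $\Phi=1$ and $\Phi=m|D_h|^{-1}$.
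\end{proof}

We use this formula to extend $H_h$ to all of $W\otimes\cF_h\otimes W'$. The extension commutes with $G$. We record that
\begin{equation}\label{eq-coeff}
\begin{gathered}
w_{k,h}\leq Ck^{-2},\qquad |w_{k,h}-w_k|\leq Ch^2\qquad(k\leq N),\\
|z^\alpha_{k,h}|\leq C,\qquad |z^\alpha_{k,h}-z_k^\alpha|\leq Ch\qquad(k<N),\qquad |z^\alpha_{N,h}|\leq CN .
\end{gathered}
\end{equation}

From now on we often drop the index $\alpha$. We measure the off-diagonal part of an operator by $\od T=\hs{[\Sigma,T]}$. Lemmas~\ref{lem-one}, \ref{lem-tail} and \ref{lem-elliptic} are written for the continuum. They hold with the same proofs and constants on the lattice, where $k\leq N$.

\begin{lem}\label{lem-one}
For $M,k\geq1$ and $b_1,\dots,b_M\in\co$,
\[
\Bigl\|\sum_{j\leq M}b_jT_j\Bigr\|_{\mathrm{od}}^2\leq CM\sum_{j\leq M}|b_j|^2,\qquad
\norm{[D,T_k]}+\od{[D,T_k]}\leq Ck^{3/2}.
\]
\end{lem}

\begin{proof}
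Let $\Sigma^0e_s=\operatorname{sgn}(s)e_s$. On the span of $e_{\pm s}\otimes\co^r$ the norm of $\Sigma-\Sigma^0$ is at most $C/|s|$. Hence
\begin{equation}\label{eq-sigma0}
\hs{\Sigma-\Sigma^0}\leq C,\qquad \od T\leq\hs{[\Sigma^0,T]}+C\norm T .
\end{equation}
By \eqref{eq-matrix} and \eqref{eq-band}, $T_j$ has at most $Cj$ nonzero entries with $ss'<0$, and each pair $(s,s')$ occurs for at most two values of $j$. Also $\norm{\sum b_jT_j}^2\leq CM\sum|b_j|^2$. This proves the first bound.

For the second, $[D,T_k]=[\varepsilon,T_k]$. Its entries are $O(k)$ by \eqref{eq-band}. Each row and column has boundedly many nonzero entries, and at most $Ck$ nonzero entries have $ss'<0$.
\end{proof}

\subsection{The construction of the identification operator}\label{subsec-J}

Let $v$ run through an orthonormal basis of eigenvectors of $m$, with eigenvalues $m_v$, and let $s>0$. In the basis $e_{\pm s}\otimes v$ the operator $D$ acts as $\bigl(\begin{smallmatrix}s&-m_v\\-m_v&-s\end{smallmatrix}\bigr)$. We choose as eigenvectors $u_p$ the two basis vectors rotated by the angle $-\frac12\arctan(m_v/s)$, and we write $s_p=s$. We do the same on the lattice, with $h^{-1}\sin(hs)$ in place of $s$ in the angle. The lattice modes are then labeled by those $p$ with $s_p<N/2$.

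Let $j_h$ be the isometry which sends each lattice eigenvector to the continuum eigenvector with the same label. The two angles differ by at most $Ch^2s$. Hence
\begin{equation}\label{eq-j}
j_h\Sigma_h=\Sigma j_h,\qquad \norm{j_h-\iota_h}\leq Ch,\qquad\text{where }\iota_he_{s,h}=e_s .
\end{equation}
We define
\[
J_h\,a_{p_1}^*\cdots a_{p_n}^*\Omega_h=a_{p_1}^*\cdots a_{p_n}^*\Omega ,
\]
and let $J_h$ act as the identity on $W$ and $W'$. It is an isometry which intertwines the actions of $G$. We identify $\cF_h$ with its range. Then $H_0$ and $H_{0,h}$ commute on $\cF_h$, and
\begin{equation}\label{eq-free}
\tfrac2\pi H_0\leq H_{0,h}\leq H_0,\qquad H_0-H_{0,h}\leq hH_0^2 .
\end{equation}
The last bound follows from $|s-h^{-1}\sin hs|\leq hs^2$ and $\sum_p\omega_p^2a_p^*a_p\leq H_0^2$.

There are $2r$ modes for each value of $s_p$, so the $n$-th smallest $s_p$ is at least $n/4r$. Since each mode is occupied at most once, we obtain
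\begin{equation}\label{eq-pauli}
\cN^2\leq CH_0,\qquad \cN^2\leq CH_{0,h}.
\end{equation}
We write $\norm\psi_*=\norm{(H_0+1)\psi}$.

\subsection{Relative boundedness and the elliptic estimate}

We recall the standard bound for a normal ordered monomial $A$ with $i$ creation operators, $j$ annihilation operators and kernel $A(\cdot)\in\ell^2$ (see \cite{GJ}):
\begin{equation}\label{eq-Ntau}
\norm{A\psi}\leq\norm{A(\cdot)}_{\ell^2}\norm{(\cN+i)^{(i+j)/2}\psi}.
\end{equation}
We split $X(T)=X^+(T)+X^0(T)+X^-(T)$ into the parts which change $\cN$ by $2$, $0$ and $-2$. Then
\begin{equation}\label{eq-X}
\norm{X^0(T)\psi}\leq\norm T\,\norm{\cN\psi},\qquad
\norm{X^\pm(T)\psi}\leq\od T\norm{(\cN+2)\psi}.
\end{equation}
For self-adjoint $T$, Wick's theorem gives
\begin{align*}
X(T)^2&=\wick{X(T)^2}+X(T\Sigma T)+\norm{X(T)\Omega}^2,\\
\wick{X^2}&=X^+X^++X^-X^-+2X^+X^-+2X^+X^0+2X^0X^-+\wick{X^0X^0}.
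\end{align*}
The last term is bounded by $\norm T^2\cN^2$. Consequently
\begin{equation}\label{eq-wick}
V_k=w_k\sum_\alpha\Bigl(\wick{X(T_k)^2}+X(T_k\Sigma T_k)+2(z_k+R_k)X(T_k)+R_k^2+2z_kR_k\Bigr).
\end{equation}

\begin{lem}\label{lem-tail}
For $0\leq M<M'\leq\infty$,
\[
\Bigl\|\sum_{M<k\leq M'}V_k\psi\Bigr\|\leq C(M+1)^{-1/2}\norm{(\cN+1)^2\psi}\leq C(M+1)^{-1/2}\norm\psi_* .
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem-one} we have $\od{T_k}+\od{T_k\Sigma T_k}\leq Ck^{1/2}$. Hence, by \eqref{eq-X}, every term of \eqref{eq-wick} other than $X^+X^+$, $X^-X^-$ and $X^+X^-$ is bounded by $Ck^{-3/2}\norm{(\cN+1)^2\psi}$. This includes the lattice term $k=N$, since $w_{N,h}|z_{N,h}|\leq C/N$.

We sum the three remaining terms over a block $K\leq k<2K$. Let $S_k=P_-T_kP_+$ be the kernel of $X^-(T_k)$, and let $\Gamma_{kj}=\tr S_k^*S_j$. By Lemma~\ref{lem-one}, the Gram matrix $\Gamma$ of the block has norm at most $CK$, and its size is at most $K$. The kernel of each of the three sums is $\sum_kw_kS_k\otimes S_k$, up to complex conjugation of the factors. Its squared $\ell^2$ norm is at most
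\[
\sum_{k,j}w_kw_j|\Gamma_{kj}|^2\leq CK^{-4}\cdot K\cdot K^2=CK^{-1}.
\]
We apply \eqref{eq-Ntau}, sum over dyadic blocks, and use \eqref{eq-pauli}.
\end{proof}

Thus $V=\sum_kV_k$ is $H_0$-bounded. Its relative bound need not be small, and the next lemma takes the place of \cite{MNT}, Lemma~5.2.

\begin{lem}\label{lem-elliptic}
$H$ is self-adjoint on $\mathcal D(H_0)$, $H\geq-C$, and
\[
\norm\psi_*\leq C(\norm{H\psi}+\norm\psi),\qquad\psi\in\mathcal D(H_0).
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem-tail} we can choose $M\leq C$ such that $V_>=\sum_{k>M}V_k$ satisfies $\norm{V_>\psi}\leq\frac14\norm\psi_*$. Since $V_>$ is symmetric, interpolation gives $V_>\geq-\frac14(H_0+1)$. The sum of the other terms is $\sum_{k\leq M}\sum_\alpha w_kY_k^2$ minus a constant of size at most $C$. Hence $H\geq-C$.

Let $\psi$ be a finite linear combination of occupation number vectors. Such vectors form a core for $H_0$. By Lemma~\ref{lem-one}, $Y_k\psi\in\mathcal D(H_0)$ and $[H_0,Y_k]\psi=X([D,T_k])\psi$. For $k\leq M$ we obtain from \eqref{eq-X} and \eqref{eq-pauli} that
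\begin{align*}
\operatorname{Re}\jap{(H_0+1)\psi,Y_k^2\psi}
&=\jap{Y_k\psi,(H_0+1)Y_k\psi}-\operatorname{Re}\jap{X([D,T_k])\psi,Y_k\psi}\\
&\geq-C\norm{(\cN+1)\psi}^2\geq-C\norm\psi_*\norm\psi .
\end{align*}
Therefore
\[
\norm\psi_*\norm{H\psi}\geq\operatorname{Re}\jap{(H_0+1)\psi,H\psi}\geq\tfrac34\norm\psi_*^2-C\norm\psi_*\norm\psi ,
\]
which is the estimate.

The same proof applies to $H_0+tV$, uniformly in $t\in[0,1]$. Thus $V$ is bounded relative to all of these operators with one constant. Finitely many applications of the Kato--Rellich theorem lead from $t=0$ to $t=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-finite} and Corollary~\ref{cor-ev}}

Let $\Pi_1$ be the one particle projection onto the modes with $s_p\leq N/8$. Let $\Pi$ be the projection onto the vectors in which no other mode is occupied. Then
\begin{equation}\label{eq-Pi}
\norm{(1-J_hJ_h^*)\psi}\leq\norm{(1-\Pi)\psi}\leq Ch\norm\psi_* .
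\end{equation}

\begin{lem}\label{lem-weak}
Let $T$, $T'$ be self-adjoint operators on $\operatorname{Ran}\Pi_1$, and let $\phi,\psi\in\operatorname{Ran}\Pi$ satisfy $\norm\phi_*,\norm\psi_*\leq1$. Then:
\begin{enumerate}
\item[(1)] $|\jap{\phi,X(T)\psi}|\leq C\norm T$.
\item[(2)] $|\jap{\phi,\wick{X(T)X(T')}\psi}|\leq C\norm T(\norm{T'}+\od{T'})$.
\item[(3)] If $1\leq n\leq N$, and $\jap{u_p,Tu_q}=0$ whenever $s_p+s_q<n$, then
\[
|\jap{\phi,\wick{X(T)^2}\psi}|\leq C\norm T^2\log(3N/n).
\]
\end{enumerate}
\end{lem}

\begin{proof}
We can write $X^-(T)=\sum_pa(v_p)a_p$, where $a(v_p)$ is an annihilation operator of norm at most $\norm T$. By the Schwarz inequality,
\[
\norm{X^-(T)\psi}\leq\norm T\sum_p\norm{a_p\psi}\leq\norm T\Bigl(\sum_p\omega_p^{-2}\Bigr)^{1/2}\norm{H_0\psi}\leq C\norm T .
\]
Together with \eqref{eq-X} and \eqref{eq-pauli} this gives (1). It also bounds all terms of $\wick{X(T)X(T')}$ by $C\norm T\norm{T'}$, except for $X^-(T')X^-(T)$ and its adjoint. For these we have
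\[
|\jap{X^+(T')\phi,X^-(T)\psi}|\leq C\od{T'}\norm T ,
\]
and (2) follows.

In case (3), every pair in $X^-(T)$ contains a mode with $s_p\geq n/2$. So we may choose the $v_p$ such that only $n/2\leq s_p\leq N/8$ occur. With the sums restricted in this way,
\[
\norm{X^-(T)^2\psi}\leq\norm T^2\sum_{p,q}\norm{a_pa_q\psi}\leq\norm T^2\Bigl(\sum_p\omega_p^{-1}\Bigr)\norm{H_0\psi},
\]
and $\sum_p\omega_p^{-1}\leq C\log(3N/n)$.
\end{proof}

\begin{lem}\label{lem-consistency}
For $\phi\in\mathcal D(H_0)$ and $\psi\in W\otimes\cF_h\otimes W'$,
\[
|\jap{\phi,(HJ_h-J_hH_h)\psi}|\leq Ch\norm\phi_*\norm\psi_* .
\]
\end{lem}

\begin{proof}
Let $\norm\phi_*=\norm\psi_*=1$. The free parts are compared by \eqref{eq-free}. The difference of the interactions is symmetric, and uniformly $H_0$-bounded by Lemma~\ref{lem-tail}. By \eqref{eq-Pi} we may therefore suppose $\phi,\psi\in\operatorname{Ran}\Pi$, at a cost $O(h)$. Between such vectors, each one particle operator in the normal ordered expression \eqref{eq-wick} may be replaced by its compression to $\operatorname{Ran}\Pi_1$.

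For $k\leq N/4$, \eqref{eq-matrix} shows that $\iota_hT_{k,h}\iota_h^*\Pi_1=T_k\Pi_1$. By \eqref{eq-j},
\begin{equation}\label{eq-Tdiff}
\norm{(j_hT_{k,h}j_h^*-T_k)\Pi_1}\leq Ch,\qquad k\leq N/4 .
\end{equation}

We first consider all terms of \eqref{eq-wick} but the quartic one, and use Lemma~\ref{lem-weak}(1) and \eqref{eq-coeff}. For $k\leq N/4$ the lattice and continuum terms differ by $O(hk^{-2}+h^2)$. For $k>N/4$ each of them is $O(k^{-2})$, except for the lattice term $k=N$, which is $O(h)$. The total is $O(h)$.

For the quartic terms we put $A_k=\Pi_1T_k\Pi_1$ and $B_k=\Pi_1j_hT_{k,h}j_h^*\Pi_1$. We have $A_k=0$ for $k>N/4$. Hence the difference is
\[
\sum_{k\leq N/4}w_k\,\wick{X(A_k-B_k)X(A_k+B_k)}+\sum_{k\leq N}(w_k1_{k\leq N/4}-w_{k,h})\,\wick{X(B_k)^2}.
\]
By \eqref{eq-Tdiff} and Lemma~\ref{lem-weak}(2), the first sum contributes at most $C\sum_kk^{-2}hk^{1/2}\leq Ch$. The coefficients of the second sum are $O(h^2)$. By \eqref{eq-band}, Lemma~\ref{lem-weak}(3) applies to $B_k$ with $n=\max(1,\min(k,N-k))$. So the second sum contributes at most
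\[
Ch^2\sum_{n\leq N}\log(3N/n)\leq Ch .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-finite}]
The statements on $H$ follow from Lemmas~\ref{lem-tail} and \ref{lem-elliptic}, since $H_0$ has compact resolvent and each $V_k$ commutes with $G$. As in \cite{MNT}, we write
\[
(H-z)^{-1}J_h-J_h(H_h-z)^{-1}=(H-z)^{-1}(J_hH_h-HJ_h)(H_h-z)^{-1}.
\]
By Lemma~\ref{lem-elliptic} and \eqref{eq-free}, both resolvents are uniformly bounded into the norm $\norm\cdot_*$, with a constant which also depends on $z$. So the right hand side is $O(h)$ by Lemma~\ref{lem-consistency}. We multiply by $J_h^*$ from the right. Since $(H-z)^{-1}(1-J_hJ_h^*)=O(h)$ by \eqref{eq-Pi}, the upper bound follows.

For the lower bound we fix an eigenvector of $H_0$ in $\cH$, and add to it a $G$-invariant particle--hole pair in the modes with $s_p=N/2$. For large $N$ this gives a unit vector $\psi\in\cH$ with $J_h^*\psi=0$ and $\norm{(H-z)\psi}\leq C'/h$. The matrix element of the resolvent difference between $\psi$ and $(H-z)\psi$ has modulus one. Hence the norm is at least $h/C'$.
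\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-ev}]
We choose $b\leq C$ such that $H+b\geq1$ and $H_h+b\geq1$. The proof above applies with $z=-b$, and now all constants have the form $C_0\Lambda^p$. By the min-max principle,
\[
|(\lambda_{j,h}+b)^{-1}-(\lambda_j+b)^{-1}|\leq C/N .
\]
The smaller of $\lambda_j+b$ and $\lambda_{j,h}+b$ is at most $C\nu$. Under the condition on $N$, the larger is at most twice the smaller, and the claim follows.
\end{proof}

\subsection{The subtracted constants}

Here we return to general $L$.

\begin{lem}\label{lem-const}
There is a number $\varphi(L)$, independent of $h$, such that
\begin{align}
\cE_h^0&=Le_h^0+\tfrac12\tr(h^{-2}+m^2)^{1/2}+O(1/L),\label{eq-E0}\\
\cE_h^1&=\kappa g^2L\log N+\varphi(L)+O(N^{-1/2}/L).\label{eq-E1}
\end{align}
The constant in \eqref{eq-E0} depends only on $r$. If $m=0$ and $\gamma$ is Euler's constant,
\begin{equation}\label{eq-phi}
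\varphi(L)=\kappa g^2L\Bigl(\gamma+1+\log\frac2\pi\Bigr)+\sum_{k,\alpha}w_k(z_k^\alpha)^2+\frac{g^2L}{32}\sum_\alpha(\tr t_\alpha)^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $\omega(\xi)=\tr(h^{-2}\sin^2(h\xi)+m^2)^{1/2}$. Then
\[
-2\cE_h^0+\omega(\pi/2h)=\sum_{s=1/2}^{N-1/2}\omega(\pi s/L).
\]
This is a midpoint sum over one period of $\omega$. The total variation of $\omega'$ on a period is bounded in terms of $r$, and \eqref{eq-E0} follows.

For \eqref{eq-E1} let $L=\pi$. We have $\cE_h^1=\sum_{k,\alpha}w_{k,h}(n_{k,h}^2+z_{k,h}^2)$, where $n_{k,h}^2=\frac18\od{T_{k,h}}^2$. By Lemma~\ref{lem-fourier}, the terms with $z_{k,h}$ converge to the last two terms of \eqref{eq-phi}, with error $O(h^{1/2})$. This holds for every $m$.

Let $\bar n_{k,h}$ be the value of $n_{k,h}$ for $m=0$. Counting the entries in \eqref{eq-matrix}, we find that $4\bar n_{k,h}^2/\tr t_\alpha^2$ equals $k$ for $k<N/2$ and $k-2$ for $N/2<k<N$. Also $\bar n_{N,h}^2=O(N)$. Since
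\[
\int_0^\pi\Bigl(\frac y{4\sin^2(y/2)}-\frac1y\Bigr)dy=1+\log\frac2\pi ,
\]
we obtain
\[
\sum_{k,\alpha}w_{k,h}\bar n_{k,h}^2=\kappa g^2L\bigl(\log N+\gamma+1+\log\tfrac2\pi\bigr)+O(h).
\]

It remains to show that $\sum w_{k,h}(n_{k,h}^2-\bar n_{k,h}^2)$ converges to its continuum analogue with error $O(h^{1/2})$. By \eqref{eq-sigma0}, $|n_{k,h}^2-\bar n_{k,h}^2|\leq Ck^{1/2}$, and the same holds in the continuum. So we may discard the terms $k>N/4$ and replace $w_{k,h}$ by $w_k$. For $k\leq N/4$, the commutator with $\Sigma^0$ is the same on the lattice as in the continuum. Up to Hilbert--Schmidt errors $O(h^{1/2})$, both $\iota_h(\Sigma_h-\Sigma^0)\iota_h^*$ and $\Sigma-\Sigma^0$ are equal to $\Pi_1(\Sigma-\Sigma^0)$. On $\operatorname{Ran}\Pi_1$ the operators $T_k$ and $\iota_hT_{k,h}\iota_h^*$ agree. Hence $n_{k,h}$ is within $Ch^{1/2}$ of its continuum value, and its square is within $C(kh)^{1/2}$. Summation against $w_k$ finishes the proof.
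\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{The infinite lattice: Proof of Theorem~\ref{thm-infinite}}

In this section $C$ may depend on the data of Assumption~\ref{ass}, but not on $h$, $L$ or the static charges. We put $\ell=\log(1/h)$. Except in Lemma~\ref{lem-concave}, we suppose $h\leq1/100$. A length $L$ is \emph{admissible} if $L/h$ is an odd integer.

For a physical unit vector $\Psi$ we write
\[
\jap{\Psi,H_h^{\mathrm{KS}}\Psi}-\cE_h^0=\cK(\Psi)+\mathcal V(\Psi),
\]
where $\cK(\Psi)=\jap{\Psi,H_{0,h}\Psi}$ and $\mathcal V(\Psi)$ is the electric energy. Both are nonnegative. We set $U_h(L)=F_h(L)-\cE_h^0\geq0$, and $\norm{E_l\Psi}^2=\sum_\alpha\norm{E_l^\alpha\Psi}^2$.

\subsection{Concavity in the length}

\begin{lem}\label{lem-concave}
$F_h$ is a concave function on the set of admissible lengths.
\end{lem}

\begin{proof}
We cut the chain into its first $n_1\geq1$ sites and its last $n_2\geq1$ sites, $n_1+n_2=N-1$. Then $\cF_h$ is the tensor product of the two Fock spaces. We multiply the annihilation operators of the left factor by its parity operator. This preserves the anticommutation relations and the bilinears $c^*c$ on that factor. The hopping across the cut then reads
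\[
-\frac1{2h}\sum_i\bigl(c_{n_1,i}^*\otimes c_{n_1+1,i}+c_{n_1,i}\otimes c_{n_1+1,i}^*\bigr).
\]

Let $\mathfrak K_1$ be the left factor together with $W$. Let $\mathfrak K_2$ be the space of the same kind with $n_2$ sites and static charge $\overline{W'}$. On $\mathfrak K_j$ let $H_j$ be the sum of the internal hopping terms, the mass terms $(-1)^l(c_l^*mc_l-\frac12\tr m)$, the electric energy of the links $0,\dots,n_j-1$, and half that of the link $n_j$.

There is an antiunitary map $\Theta$ from the right factor together with $W'$ onto $\mathfrak K_2$ such that
\[
\Theta c_{l,i}\Theta^{-1}=(-1)^{l-n_1-1}c^*_{N-l,i},
\]
and which acts on $W'$ by complex conjugation. Since $N$ is odd, $\Theta$ sends $q_l^\alpha$ to $-q_{N-l}^\alpha$, and it preserves the hopping and mass terms. On physical vectors $E_l^\alpha$ acts as $\vartheta_\alpha-\tau'_\alpha-\sum_{j>l}q_j^\alpha$. For $l\geq n_1$ this operator is sent to the field $E^\alpha_{N-1-l}$ of $\mathfrak K_2$.

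We identify $\phi\otimes\chi$ with the operator $|\phi\rangle\langle\Theta\chi|$. Physical unit vectors become the operators $\Psi:\mathfrak K_2\to\mathfrak K_1$ which commute with $G$ and have $\hs\Psi=1$. Their energy is
\[
\tr(\Psi^*H_1\Psi)+\tr(\Psi H_2\Psi^*)-\frac1h\operatorname{Re}\sum_i\tr(\Psi^*c_{n_1,i}\Psi c_{n_2,i}^*).
\]
The polar decomposition and the Schwarz inequality give, as in \cite{KLS},
\[
|\tr(\Psi^*A\Psi B^*)|\leq\tfrac12\tr(|\Psi^*|A|\Psi^*|A^*)+\tfrac12\tr(|\Psi|B|\Psi|B^*).
\]
The operators $|\Psi^*|$ and $|\Psi|$ commute with $G$. So they are physical unit vectors for chains with $2n_1$ and $2n_2$ sites, and the energy of $\Psi$ is at least the mean of their energies. We take $n_2=n_1+2$ and minimize over $\Psi$ and the static charges.
\end{proof}

By concavity and \eqref{eq-E0}, the limit $e_h$ exists and $u_h:=e_h-e_h^0\geq0$. Moreover $e_h$ is at most every difference quotient of $F_h$. We take the quotient between $L$ and an admissible $L_1\in[1,2]$. By \eqref{eq-E0} and $U_h(L_1)\geq0$,
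\[
(L-L_1)u_h\leq U_h(L)+C .
\]
For $L\in[3,4]$, the trial vector $\Omega_h$ and \eqref{eq-E1} give $U_h(L)\leq C\ell$. Thus
\begin{equation}\label{eq-upper}
0\leq u_h\leq C\ell,\qquad Lu_h\leq U_h(L)+C\ell\qquad(L\geq3).
\end{equation}

\subsection{Localization}

Cutting a link costs an energy of order $1/h$, which is too much for our purpose. We cut smoothly instead, and keep what is discarded as a static charge.

A \emph{block} is a set of consecutive sites of length at least one which begins at an odd site and ends at an even site. We regard it as a chain in its own right. Let $10h\leq\delta\leq1/10$. An end of a block is \emph{new} if it is not an end of the whole chain. A link of the block is \emph{inner} if its distance to each new end is at least $3\delta$.

\begin{lem}\label{lem-loc}
Let $\Psi$ be a physical unit vector, and let $B_1,\dots,B_n$ be disjoint blocks. There are static charges and physical unit vectors $\Psi_j$ for the chains $B_j$ such that
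\[
\sum_j\cK(\Psi_j)\leq\cK(\Psi)+Cn/\delta ,
\]
and for all inner links $l,l'$ of $B_j$,
\[
\norm{E_l\Psi_j}=\norm{E_l\Psi},\qquad\norm{(E_l-E_{l'})\Psi_j}=\norm{(E_l-E_{l'})\Psi}.
\]
\end{lem}

\begin{proof}
On $B_j$ we put $\chi_j=\sin\theta$ and $\eta_j=\cos\theta$. Here $\theta$ rises linearly from $0$ to $\pi/2$ within distance $\delta$ of each new end, and equals $\pi/2$ elsewhere. We call the places where $\theta$ varies \emph{ramps}.

For each new end of $B_j$ we take an auxiliary chain. It is a copy of an even number of sites at that end, of total length within $2h$ of $2\delta$. Its operators are denoted by $c'_l$ and $q_l'$. We put it in its free ground state $\Omega'$, which is $G$-invariant. Let $\mathcal U$ be the second quantization of the rotations for which
\[
\mathcal U^*c_l\,\mathcal U=\chi_j(l)c_l+\eta_j(l)c_l',\qquad
\mathcal U^*c'_l\,\mathcal U=-\eta_j(l)c_l+\chi_j(l)c_l'
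\]
at the copied sites. We set $\Psi_j=\mathcal U(\Psi\otimes\Omega')$, with one factor $\Omega'$ for each new end.

As left static charge of $B_j$ we take the tensor product of $W$, the Fock space of the sites to the left of $B_j$, and the left auxiliary Fock space. We do the same on the right. Since $\mathcal U$ commutes with each $q_l+q_l'$, the vector $\Psi_j$ is physical. On an inner link the new electric field is the old one plus the total charge of the left auxiliary chain. This sum commutes with $\mathcal U$, and the auxiliary charge annihilates $\Omega'$. The identities for the inner links follow.

For the kinetic energy we use one particle density matrices $0\leq\Gamma\leq1$. For a function $\zeta$ on a chain let $\mu(\zeta)=\min_\Gamma\tr(\zeta D_h\zeta\Gamma)$. Consider a partition $\sum_\zeta\zeta^2=1$ with $n'$ ramps. The only nonzero entries of $D_h-\sum\zeta D_h\zeta$ connect neighboring sites, and they equal
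\[
-\frac1{4h}\sum_\zeta(\zeta(l)-\zeta(l+1))^2 .
\]
Hence its trace norm is at most $Cn'/\delta$. Using also $\sum\zeta\Gamma_\zeta\zeta$ as a trial matrix, where $\Gamma_\zeta$ is a minimizer for $\mu(\zeta)$, we get
\begin{equation}\label{eq-ims1}
\sum_\zeta\mu(\zeta)-Cn'/\delta\leq\cE_h^0\leq\sum_\zeta\mu(\zeta).
\end{equation}
So for every $\Gamma$,
\begin{equation}\label{eq-ims2}
\sum_\zeta\bigl(\tr(\zeta D_h\zeta\Gamma)-\mu(\zeta)\bigr)\leq\tr(D_h\Gamma)-\cE_h^0+Cn'/\delta ,
\end{equation}
and each term on the left is nonnegative.

Let $\Gamma$ be the density matrix of $\Psi$. That of $\Psi_j$ on $B_j$ is $\chi_j\Gamma\chi_j+\sum\eta P'\eta$. The sum runs over the new ends, $\eta$ is the part of $\eta_j$ at that end, and $P'$ is the density matrix of $\Omega'$. On the auxiliary chain, \eqref{eq-ims2} gives $\tr(\eta D_h\eta P')\leq\mu(\eta)+C/\delta$. With \eqref{eq-ims1} on $B_j$ we obtain
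\[
\cK(\Psi_j)\leq\tr(\chi_jD_h\chi_j\Gamma)-\mu(\chi_j)+C/\delta .
\]
We sum over $j$, and apply \eqref{eq-ims2} on the whole chain to the partition formed by the $\chi_j$, extended by zero, and $(1-\sum\chi_j^2)^{1/2}$.
\end{proof}

\begin{lem}\label{lem-flux}
Let $\Psi$ be a physical unit vector on a chain of length $L\geq100$. Let $\mathcal V'$ be the electric energy of the links whose distance to a given end lies in $[1,2]$. Then each link $l$ within distance one of that end satisfies
\[
\norm{E_l\Psi}^2\leq C\ell^2(1+\cK(\Psi))+C\mathcal V' .
\]
\end{lem}

\begin{proof}
It suffices to prove $\norm{(E_l-E_{l'})\Psi}^2\leq C\ell^2(1+\cK(\Psi))$ for $l'$ within distance two of the end, and then to average over $l'$. We apply Lemma~\ref{lem-loc} with $\delta=1/10$ to one block at that end. This reduces the claim to a chain of length between $3$ and $4$, on which the constants of Section~\ref{sec-finite} that do not involve static charges are uniform.

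Up to a sign, $E_l^\alpha-E_{l'}^\alpha=\sum_{i\in I}q_i^\alpha$ for an interval $I$. The discrete cosine expansion is $1_I(i)=\sum_{k=0}^Nb_k\cos(\pi ki/N)$, with $|b_k|\leq C/(k+1)$. Hence
\[
\sum_{i\in I}q_i^\alpha=X(1_It_\alpha)+\sum_{k=1}^Nb_kz^\alpha_{k,h}.
\]
The last sum is $O(\ell)$ by \eqref{eq-coeff}. Lemma~\ref{lem-one}, applied to dyadic blocks of $k$, gives $\od{1_It_\alpha}\leq C\ell$. The claim follows from \eqref{eq-X} and \eqref{eq-pauli}.
\end{proof}

\begin{lem}\label{lem-volume}
For admissible $L$ with $100\leq L\leq1/h$,
\[
|U_h(L)-Lu_h|\leq C\ell^3L^{1/2}.
\]
\end{lem}

\begin{proof}
One direction is \eqref{eq-upper}. For the other, let $\Psi$ be a minimizer on the chain with $n(N-1)$ sites, and let $L_n$ be its length. We divide it into $n$ blocks of $N-1$ sites, and apply Lemma~\ref{lem-loc} with $\delta=L^{-1/2}$. Let $\mathcal V_j$ be the electric energy of $\Psi_j$ on the inner links, so that $\sum_j\mathcal V_j\leq\mathcal V(\Psi)$.

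Each block has at most $C\delta/h$ links which are not inner. By Lemma~\ref{lem-flux},
\[
U_h(L)\leq\cK(\Psi_j)+\mathcal V(\Psi_j)\leq(1+C\delta\ell^2)\bigl(\cK(\Psi_j)+\mathcal V_j\bigr)+C\delta\ell^2 .
\]
We average over $j$ and let $n\to\infty$. Since $U_h(L_n)/n\to(L-h)u_h$, we obtain
\[
U_h(L)\leq(1+C\delta\ell^2)(Lu_h+C/\delta)+C\delta\ell^2 .
\]
Together with $u_h\leq C\ell$ this proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-infinite}}

We set $G_h(L)=U_h(L)-\kappa g^2L\ell$ and $a(h)=u_h-\kappa g^2\ell$. For $100\leq L\leq1/h$ we have $U_h(L)\leq CL\ell^3$. We apply Lemma~\ref{lem-flux} to the two end links of a minimizer with irreducible $W$, $W'$. The operator $\sum_\alpha(\vartheta_\alpha+\tau_\alpha)^2$ is a scalar on $W$, and similarly on $W'$. Hence the optimal static charges satisfy
\begin{equation}\label{eq-charges}
\norm{\tau_\alpha}^2+\norm{\tau_\alpha'}^2\leq CL\ell^5 .
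\end{equation}
For these charges, $\Lambda$ and $|\lambda_{0,h}|=|U_h(L)-\cE_h^1|$ are bounded by a polynomial in $L$ and $\ell$.

Let $L$ be admissible for both $h$ and $h'$, where $h^2\leq h'\leq h$. We use the optimal charges for one spacing as trial charges for the other, and compare both ground state energies with $\lambda_0$ by Corollary~\ref{cor-ev}. Together with \eqref{eq-E1} this gives a number $\delta_0\in(0,1/4)$ such that, for small $h$,
\[
|G_h(L)-G_{h'}(L)|\leq Ch^{1/4}\qquad\text{if }100\leq L\leq h^{-\delta_0}.
\]
We iterate along $h,h/3,h/9,\dots$. It follows that $f(L)=\lim_{h\to0}G_h(L)$ exists, and that $|G_h(L)-f(L)|\leq Ch^{1/4}$ in the same range. By Lemma~\ref{lem-volume},
\begin{equation}\label{eq-af}
|a(h)-f(L)/L|\leq C\ell^3L^{-1/2}+Ch^{1/4}
\end{equation}
for admissible $L$ with $100\leq L\leq h^{-\delta_0}$.

We choose an admissible $L\in[\frac12h^{-\delta_0},h^{-\delta_0}]$. It is also admissible for $h/3$ and $h/5$. With $\sigma=\delta_0/3$, \eqref{eq-af} gives
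\[
|a(h)-a(h/3)|+|a(h)-a(h/5)|\leq Ch^\sigma .
\]
Hence $a_\infty(h)=\lim_{j\to\infty}a(3^{-j}h)$ exists locally uniformly on $(0,\infty)$, and $|a(h)-a_\infty(h)|\leq Ch^\sigma$ for small $h$. Moreover $a_\infty$ is invariant under multiplication of $h$ by $3$ and by $5$.

The operator $hH_h^{\mathrm{KS}}$ is affine in the two parameters $h$ and $g^2h^2$. So $h^2e_h$ is a finite concave function of them on $(0,\infty)^2$, and $a$ is continuous. Thus $a_\infty$ is continuous. Since $\log3/\log5$ is irrational, it is equal to a constant $e$. This proves the expansion of $e_h$.

Finally, for large $L$ we choose $h=L/N$ with $\frac12h^{-\delta_0}\leq L\leq h^{-\delta_0}$. Then \eqref{eq-af} shows that $f(L)/L\to e$. \qed

%%%%%%%%%%%%%%%%%%%%
\section{The massless Schwinger model: Proof of Corollary~\ref{cor-schwinger}}

Irreducible static charges are now integers $\tau$, $\tau'$, and $\cH$ is the subspace of $\cF$ with charge $Q=-\tau-\tau'$. For $k\neq0$ let $\varrho_k$ be $X$ of the shift $e_s\mapsto e_{s-k}$. We use the boson--fermion correspondence (\cite{ML}, \cite{KR}) in the following form. We have $\varrho_k^*=\varrho_{-k}$ and $[\varrho_k,\varrho_j]=k\delta_{k+j,0}$. Each charge subspace is the boson Fock space of the annihilation operators $k^{-1/2}\varrho_k$, $k\geq1$, and on it
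\[
H_0=\frac\pi L\Bigl(\frac{Q^2}2+\sum_{k\geq1}\varrho_{-k}\varrho_k\Bigr).
\]

Since $X(T_k)=\frac12(\varrho_k+\varrho_{-k})$, the operator $H_0+\sum_{k\leq M}V_k$ is a sum of independent displaced harmonic oscillators. We put $p_k=\pi k/L$, $\mu=g/\sqrt\pi$ and $Z_k=z_k+R_k$. For $k\leq M$ the frequencies are $\varpi_k=(p_k^2+\mu^2)^{1/2}$. By Lemmas~\ref{lem-tail} and \ref{lem-elliptic}, these operators converge to $H$ in the norm resolvent sense as $M\to\infty$. Hence the eigenvalues of $H$ are $\lambda_0+\sum_kn_k\varpi_k$, where
\begin{equation}\label{eq-lambda0}
\lambda_0=\sum_k\Bigl(\frac{\varpi_k-p_k}2-\frac{\mu^2}{4p_k}\Bigr)-\sum_kw_kz_k^2
+\Bigl[\frac{\pi Q^2}{2L}+\frac{g^2}L\sum_k\frac{Z_k^2}{\varpi_k^2}\Bigr].
\end{equation}
This proves the first statement of (1). The second follows from Corollary~\ref{cor-ev}, since $|\lambda_0|$ and $|\lambda_1|$ are polynomially bounded in $L$.

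For (2), the bracket in \eqref{eq-lambda0} is nonnegative. For trivial charges it stays bounded as $L\to\infty$. By \eqref{eq-charges} and Corollary~\ref{cor-ev}, we may use \eqref{eq-lambda0} also for the optimal charges, with an error which vanishes as $h\to0$. With \eqref{eq-E1} and \eqref{eq-phi} we find
\[
f(L)=\sum_k\Bigl(\frac{\varpi_k-p_k}2-\frac{\mu^2}{4p_k}\Bigr)+\frac{\mu^2L}{4\pi}\Bigl(\log\frac{2L}\pi+\gamma+1\Bigr)+\frac{g^2L}{32}+O(1).
\]
The function $(\xi^2+\mu^2)^{1/2}-\xi$ is bounded and decreasing on $(0,\infty)$. Comparison with its integral shows that the first sum equals
\[
\frac{\mu^2L}{4\pi}\Bigl(\log\frac{2\pi}{\mu L}+\frac12-\gamma\Bigr)+O(1).
\]
Therefore $e=\frac{\mu^2}{4\pi}(\log\frac4\mu+\frac32)+\frac{g^2}{32}$. Since $e_h^0=-1/(\pi h^2)$ and $\kappa=1/4\pi^2$, Theorem~\ref{thm-infinite} gives (2). \qed

%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}
\bibitem{Atas} Y. Y. Atas et al., SU(2) hadrons on a quantum computer via a variational approach. Nat. Commun. 12 (2021), 6499.
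\bibitem{BSK} T. Banks, L. Susskind, J. Kogut, Strong-coupling calculations of lattice gauge theories: (1+1)-dimensional exercises. Phys. Rev. D 13 (1976), 1043.
\bibitem{BCCJ} M. C. Ba\~nuls, K. Cichy, J. I. Cirac, K. Jansen, The mass spectrum of the Schwinger model with matrix product states. JHEP 11 (2013), 158.
\bibitem{BSBH} T. Byrnes, P. Sriganesh, R. J. Bursill, C. J. Hamer, Density matrix renormalization group approach to the massive Schwinger model. Phys. Rev. D 66 (2002), 013002.
\bibitem{CR} A. L. Carey, S. N. M. Ruijsenaars, On fermion gauge groups, current algebras and Kac--Moody algebras. Acta Appl. Math. 10 (1987), 1--86.
\bibitem{CGJ} H. Cornean, H. Garde, A. Jensen, Discrete approximations to Dirac operators and norm resolvent convergence. J. Spectr. Theory 12 (2022), 1589--1622.
\bibitem{DKPZ} R. Dempsey, I. R. Klebanov, S. S. Pufu, B. Zan, Discrete chiral symmetry and mass shift in the lattice Hamiltonian approach to the Schwinger model. Phys. Rev. Research 4 (2022), 043133.
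\bibitem{DG} J. Derezi\'nski, C. G\'erard, Asymptotic completeness in quantum field theory. Massive Pauli--Fierz Hamiltonians. Rev. Math. Phys. 11 (1999), 383--450.
\bibitem{FS} J. Fr\"ohlich, E. Seiler, The massive Thirring--Schwinger model (QED$_2$): convergence of perturbation theory and particle structure. Helv. Phys. Acta 49 (1976), 889--924.
\bibitem{GJ} J. Glimm, A. Jaffe, A $\lambda\varphi^4$ quantum field theory without cutoffs. I. Phys. Rev. 176 (1968), 1945--1951.
\bibitem{GRS} F. Guerra, L. Rosen, B. Simon, Nelson's symmetry and the infinite volume behavior of the vacuum in $P(\phi)_2$. Comm. Math. Phys. 27 (1972), 10--22.
\bibitem{tH} G. 't Hooft, A two-dimensional model for mesons. Nucl. Phys. B 75 (1974), 461--470.
\bibitem{Ito} K. R. Ito, Construction of Euclidean (QED)$_2$ via lattice gauge theory. Comm. Math. Phys. 83 (1982), 537--561.
\bibitem{KR} V. G. Kac, A. K. Raina, Bombay Lectures on Highest Weight Representations of Infinite Dimensional Lie Algebras. World Scientific, 1987.
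\bibitem{KLS} T. Kennedy, E. H. Lieb, B. S. Shastry, Existence of N\'eel order in some spin-1/2 Heisenberg antiferromagnets. J. Stat. Phys. 53 (1988), 1019--1030.
\bibitem{KK} S. Klimek, W. Kondracki, A construction of two-dimensional quantum chromodynamics. Comm. Math. Phys. 113 (1987), 389--402.
\bibitem{KS} J. Kogut, L. Susskind, Hamiltonian formulation of Wilson's lattice gauge theories. Phys. Rev. D 11 (1975), 395--408.
\bibitem{LS} E. Langmann, G. W. Semenoff, Gauge theories on a cylinder. Phys. Lett. B 296 (1992), 117--120.
\bibitem{Lieb} E. H. Lieb, Flux phase of the half-filled band. Phys. Rev. Lett. 73 (1994), 2158--2161.
\bibitem{Mar} E. A. Martinez et al., Real-time dynamics of lattice gauge theories with a few-qubit quantum computer. Nature 534 (2016), 516--519.
\bibitem{ML} D. C. Mattis, E. H. Lieb, Exact solution of a many-fermion system and its associated boson field. J. Math. Phys. 6 (1965), 304--312.
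\bibitem{MNT} K. Mikami, S. Nakamura, Y. Tadano, Continuum limit for Laplace and elliptic operators on lattices. arXiv preprint, July 2023.
\bibitem{MP} P. Miranda, D. Parra, Continuum limit for a discrete Hodge--Dirac operator on square lattices. arXiv:2304.00153.
\bibitem{Na} S. Nakamura, Remarks on discrete Dirac operators and their continuum limits. J. Spectr. Theory 14 (2024), 255--269.
\bibitem{NaTad} S. Nakamura, Y. Tadano, On a continuum limit of discrete Schr\"odinger operators on square lattice. J. Spectr. Theory 11 (2021), 355--367.
\bibitem{OS} T. J. Osborne, A. Stottmeister, Conformal field theory from lattice fermions. Comm. Math. Phys. 398 (2023), 219--289.
\bibitem{Sch} J. Schwinger, Gauge invariance and mass. II. Phys. Rev. 128 (1962), 2425--2429.
\bibitem{WC} D. H. Weingarten, J. L. Challifour, Continuum limit of QED$_2$ on a lattice. Ann. Physics 123 (1979), 61--101.
\end{thebibliography}

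\end{document}
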